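\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,height=23.5cm,hmargin={2.5cm,2cm}]{geometry}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\CC{\mathbb C}
\def\A{\mathbb A}\def\cA{\mathcal A}\def\K{\mathbb K}\def\D{\mathbf D}
\def\W{\mathcal W}\def\B{\mathfrak B}\def\cU{\mathcal U}
\def\eps{\varepsilon}\def\wt{\widetilde}\def\wh{\widehat}
\def\le{\leqslant}\def\ge{\geqslant}
\def\Op{\operatorname{Op}}\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Sharp operator estimates in $L_p$ for homogenization}}
\centerline{\textbf{of L\'evy-type operators with periodic coefficients}}

\bigskip\noindent
\begin{center}
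Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Let $\A_\eps$ be the symmetric L\'evy-type operator in $\R^d$ with jump kernel
$\mu(x/\eps,y/\eps)|x-y|^{-d-\alpha}$, where $0<\alpha<2$ and $\mu$ is measurable, periodic,
bounded and bounded away from zero. Let $\A^0$ be the effective operator. We find the exact
order of $\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_p\to L_p}$ for every $\alpha$, every
non-constant $\mu$ and every $p\in[1,\infty]$. In $L_2$ this norm is at most
$C\eps^{\min\{\alpha,2-\alpha\}}$ with $C$ independent of $\alpha$. At $\alpha=1$ a logarithm
can occur only for $p=1,\infty$, and we determine when it does. We also construct correctors
that give the precision $O(\eps^\alpha)$ for all $\alpha$ (up to a logarithm for $p=1,\infty$
and a discrete set of $\alpha$), and an expansion of arbitrary order in the operator norm.
The proofs rest on the joint analyticity of the Floquet--Bloch forms in $\xi$ and $|\xi|^\alpha$.

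\medskip\noindent
\textbf{Keywords}: L\'evy-type operators, periodic homogenization, operator error estimates,
correctors, sharp rates.

\section*{Introduction}

This paper determines the rate of resolvent convergence, in operator norms, in periodic
homogenization of symmetric L\'evy-type operators.

\subsection{Problem setup. Main results}
Let $d\ge1$, $0<\alpha<2$, and let $\mu$ be a measurable function such that
\begin{equation}\label{mu}
0<\mu_-\le\mu(x,y)=\mu(y,x)\le\mu_+<\infty,\qquad \mu(x+m,y+n)=\mu(x,y),\quad m,n\in\Z^d.
\end{equation}
These are the only assumptions in the paper. Denote by $\A_\eps$ the self-adjoint operator in
$L_2(\R^d)$ with the quadratic form
$$
\frac12\int_{\R^d}\int_{\R^d}\mu(x/\eps,y/\eps)\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy,
\qquad u\in H^{\alpha/2}(\R^d).
$$
Replacing $\mu$ by its mean value $\mu^0$ gives the effective operator
$\A^0=\mu^0c_0(-\Delta)^{\alpha/2}$, where $c_0=c_0(d,\alpha)$. Put
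$$
R_\eps=(\A_\eps+I)^{-1},\qquad R^0=(\A^0+I)^{-1},\qquad E_p(\eps)=\|R_\eps-R^0\|_p,
$$
where $\|\cdot\|_p$ is the operator norm in $L_p$. Piatnitski, Sloushch, Suslina and Zhizhina
\cite{PSSZ1} proved that $E_2(\eps)$ is $O(\eps^\alpha)$ for $\alpha<1$,
$O(\eps(1+|\ln\eps|)^2)$ for $\alpha=1$, and $O(\eps^{2-\alpha})$ for $\alpha>1$. Their
constants blow up as $\alpha\to1$ and as $\alpha\to2$. Our first result, Theorem~\ref{thA}, is
\begin{equation}\label{I1}
E_2(\eps)\le C(d,\mu_-,\mu_+)\,\eps^{\min\{\alpha,2-\alpha\}},\qquad 0<\alpha<2,\quad 0<\eps\le1.
\end{equation}

The next two results involve a bounded periodic vector function $\chi=(\chi_1,\dots,\chi_d)$
and a real symmetric matrix $g^0$. Both come from a cell problem, see \eqref{cell}. Let
$\chi^\eps(x)=\chi(x/\eps)$ and
$$
\K_m=(\operatorname{div}g^0\nabla)^m(\A^0+I)^{-m-1},\qquad m=0,1,2,\dots
$$
Theorem~\ref{thB} states that, for $1\le p\le\infty$,
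\begin{equation}\label{I2}
\Bigl\|R_\eps-\sum_{m(2-\alpha)<\alpha}\eps^{m(2-\alpha)}\K_m
-\sum_{1+m(2-\alpha)<\alpha}\eps^{1+m(2-\alpha)}\sum_{j=1}^d[\chi_j^\eps,\partial_j\K_m]\Bigr\|_p
\le C\eps^\alpha\ell(\eps).
\end{equation}
The sums run over integers $m\ge0$, and $[\cdot,\cdot]$ is the commutator. Here
$\ell(\eps)=1+|\ln\eps|$ if both $p\in\{1,\infty\}$ and $2/(2-\alpha)\in\N$, and $\ell(\eps)=1$
otherwise.

Our \emph{main result}, Theorem~\ref{thC}, gives the exact order of the error. For every
non-constant $\mu$ and every $p\in[1,\infty]$, as $\eps\to0$,
\begin{equation}\label{I3}
E_p(\eps)\asymp
\begin{cases}
\eps^{2-\alpha},&\text{if }\alpha>1,\ g^0\ne0,\\
\eps,&\text{if }\alpha>1,\ g^0=0,\ \chi\ne0,\\
\eps|\ln\eps|,&\text{if }\alpha=1,\ p\in\{1,\infty\},\text{ and }(\chi\ne0\text{ or }g^0\notin\R I),\\
\eps^\alpha&\text{in all other cases.}
\end{cases}
\end{equation}
All four cases occur. Finally, Theorem~\ref{thD} gives an expansion of $R_\eps$ with error
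$O(\eps^{(N+1)\alpha})$ in every $L_p$, for any $N$.

\subsection{Operator estimates in homogenization}
Birman and Suslina \cite{BSu1,BSu2} obtained operator estimates for periodic differential
operators by combining scaling, the Gelfand transform and analytic perturbation theory at the
spectral edge. The shift method of Zhikov and Pastukhova is surveyed in \cite{ZP}. The spectral
approach was carried over to convolution-type operators in \cite{PSSZ0} and to L\'evy-type
operators in \cite{PSSZ1}. We take the reduction to fibre operators from \cite{PSSZ1}.

\subsection{Existing results for L\'evy-type operators}
Strong convergence $R_\eps\to R^0$ is due to Kassmann, Piatnitski and Zhizhina \cite{KPZ}.
Besides \cite{PSSZ1}, the work closest to ours is \cite{PSSZ2}. It introduced the correctors
$\K_m$ and proved, for $1<\alpha<2$ and $p=2$, that a finite sum $\sum\eps^{m(2-\alpha)}\K_m$
approximates $R_\eps$ with error $O(\eps)$. Both papers point to $O(\eps^\alpha)$ as the limit of
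the threshold method. Estimate \eqref{I2} reaches that precision in the whole range of $\alpha$.

Chen, Chen, Kumagai and Wang \cite{CCKW2} constructed high-order expansions of solutions in
$L_2$ for a wider class of jump kernels, with $C^1$ coefficients and smooth decaying right-hand
sides. Their basic rate at $\alpha=1$ is $\eps|\ln\eps|^2$. Dirichlet problems, which we do not
treat, were studied in \cite{CCKW1} and by Kim, Nowak and Weidner \cite{KNW}. The rate in
\cite{KNW} at $\alpha=1$ is $\eps(1+|\ln\eps|)^{3/2}$, for H\"older coefficients and regular data.
For $\alpha>1$, our $\chi$ is the usual first-order corrector, which also appears in these works.
To our knowledge, the operator estimates for $p\ne2$ and the classification \eqref{I3} are new.

\subsection{Methods}
The main obstacle in \cite{PSSZ1,PSSZ2} is the low regularity of the fibre forms $a(\xi)$ at
$\xi=0$. We show that the singularity consists of one explicit term:
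$a(\xi)=b(\xi)+|\xi|^\alpha M$, where $b$ is holomorphic and $M$ is the integral operator on the
cell with kernel $\mu$. The proof uses Ewald's splitting \cite{Ew}. The scalar counterpart of
this decomposition is known for Epstein zeta functions, see \cite{BBG}.

We then treat $\xi$, $\tau=|\xi|^\alpha$ and the spectral parameter as independent complex
variables. The Schur complement formula expresses the fibre resolvent through holomorphic
functions of them. To pass from $L_2$ to $L_p$ we use De Giorgi's iteration on the cell, and we
sum the Taylor series in the algebra of Fourier transforms of measures, as in the classical proof
of the Wiener--L\'evy theorem.

\subsection{Structure of the paper}
Section 1 recalls the direct integral. Section 2 describes the analytic structure of the forms.
Section 3 studies the threshold characteristics, and Section 4 approximates the unscaled
resolvent. The main results are proved in Section 5.

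\subsection{Notation}
Let $\Omega=[0,1)^d$, $\wt\Omega=[-\pi,\pi)^d$, $\gamma=\alpha/2$, $\D=-i\nabla$ and
$e_n(x)=e^{2\pi i\ip nx}$. The pairing $\ip\cdot\cdot$ on $\CC^d$ is bilinear, and $(\cdot,\cdot)$
is the inner product of $L_2(\Omega)$. Functions on $\Omega$ are extended periodically,
$\wh u_n=(u,e_n)$, and $Pu=(u,1)1$. For a bounded operator $S$ in $L_2$ we put
$\|S\|_p=\sup\{\|Sf\|_{L_p}:f\in L_2\cap L_p,\ \|f\|_{L_p}\le1\}$. We denote by $\B$ the Banach
space of operators in $L_2(\Omega)$ with finite norm $\max\{\|S\|_1,\|S\|_\infty\}$. By the
Riesz--Thorin theorem this norm dominates every $\|S\|_p$.

Unless otherwise stated, constants depend only on $d,\alpha,\mu_\pm$. A constant is called
\emph{uniform} if it depends only on $d,\mu_\pm$.

\section{L\'evy-type operators with periodic coefficients: the direct integral}

We have
$$
c_0=\int_{\R^d}\frac{1-\cos h_1}{|h|^{d+\alpha}}\,dh
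=\frac{\pi^{d/2}|\Gamma(-\gamma)|}{2^\alpha\Gamma((d+\alpha)/2)}\ge c(d)>0;
$$
the lower bound follows by integrating over $|h|>1$ only. It is convenient to normalize:
$$
J(h)=c_0^{-1}|h|^{-d-\alpha},\qquad \cA=c_0^{-1}\A_1,\qquad \cA^0=\mu^0|\D|^\alpha.
$$
With $T_\eps u(x)=\eps^{d/2}u(\eps x)$, a change of variables gives
\begin{equation}\label{scale}
R_\eps=z\,T_\eps^*(\cA+z)^{-1}T_\eps,\qquad R^0=z\,T_\eps^*(\cA^0+z)^{-1}T_\eps,
\qquad z=\eps^\alpha/c_0.
\end{equation}
Conjugation by $T_\eps$ preserves each norm $\|\cdot\|_p$. Since $\A_\eps$ is generated by a
Dirichlet form, $\|R_\eps\|_p\le1$.

Let $H$ be the space of periodic functions with finite norm
$\|u\|_H^2=\sum_n(1+|2\pi n|^\alpha)|\wh u_n|^2$, and let $H_\perp=\{u\in H:\wh u_0=0\}$. For
$\xi\in\R^d$, let $\cA(\xi)$ be the self-adjoint operator in $L_2(\Omega)$ generated by the
following form on $H$:
\begin{equation}\label{form}
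a(\xi)[u,v]=\frac12\int_\Omega dx\int_{\R^d}dh\,J(h)\mu(x,x+h)
\bigl(u-e^{i\ip\xi h}u'\bigr)\bigl(\overline v-e^{-i\ip\xi h}\overline{v'}\bigr).
\end{equation}
In such integrals a prime marks the value at $x+h$, and unprimed functions are evaluated at $x$.

The Gelfand transform $\mathcal Gf(\xi,x)=(2\pi)^{-d/2}\sum_nf(x+n)e^{-i\ip\xi{x+n}}$ is unitary
from $L_2(\R^d)$ onto $L_2(\wt\Omega\times\Omega)$. For a family of operators $S(\xi)$ in
$L_2(\Omega)$ write
$$
\Op(S)=\mathcal G^*\Bigl(\int_{\wt\Omega}\oplus S(\xi)\,d\xi\Bigr)\mathcal G .
$$
By \cite[Lemmas 1.2, 1.3]{PSSZ1}, $\cA=\Op(\cA(\cdot))$ and
\begin{equation}\label{ell}
\mu_-\sum_n|\xi+2\pi n|^\alpha|\wh u_n|^2\le a(\xi)[u,u]\le\mu_+\sum_n|\xi+2\pi n|^\alpha|\wh u_n|^2 .
\end{equation}
The fibres of $\cA^0$ are $\cA^0(\xi)=\mu^0|\D+\xi|^\alpha$. The definitions also give
$\cA(\xi+2\pi n)=e_{-n}\cA(\xi)e_n$, and
\begin{equation}\label{OpP}
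\Op\bigl(m(\xi)\,\phi P\psi\bigr)=\phi\,m(\D)\,\psi
\end{equation}
for bounded periodic $\phi,\psi$ and bounded $m$ supported in $\wt\Omega$.

\section{Analytic structure of the forms $a(\xi)$}

\subsection{Separation of the singular term}
Let $G_t(h)=(4\pi t)^{-d/2}e^{-|h|^2/4t}$ and $d\nu(t)=|\Gamma(-\gamma)|^{-1}t^{-1-\gamma}dt$. Then
$$
J=\int_0^\infty G_t\,d\nu(t),\qquad |\xi|^\alpha=\int_0^\infty(1-e^{-t|\xi|^2})\,d\nu(t).
$$
Write $J=J_1+J_2$, where $J_1=\int_0^1G_t\,d\nu$ and $J_2=\int_1^\infty G_t\,d\nu$. Let
$a_1(\xi)$, $a_2(\xi)$ be the forms \eqref{form} with $J_1$, $J_2$ in place of $J$. Since
$\nu([1,\infty))=1/\Gamma(1-\gamma)\le1$ and $\int_0^1t\,d\nu=\gamma/\Gamma(2-\gamma)\le2$, we have
\begin{equation}\label{mom}
\int_{\R^d}J_1(h)|h|^2e^{2|h|}\,dh\le C(d),\qquad\int_{\R^d}J_2(h)\,dh\le1.
\end{equation}
For $\xi\in\CC^d$ with $|\im\xi|<1$,
$$
|u-e^{\pm i\ip\xi h}u'|\le|u-u'|+|\xi|\,|h|e^{|h|}|u'|.
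$$
Hence the formula for $a_1(\xi)$ defines in this tube a holomorphic family of bounded forms on
$H$, of norm at most $C(d)\mu_+(1+|\xi|^2)$. Put
$$
V(x)=\int_{\R^d}J_2(h)\mu(x,x+h)\,dh\in[0,\mu_+],\qquad Mu(x)=\int_\Omega\mu(x,y)u(y)\,dy.
$$
We call a family of forms \emph{regular} on an open subset of the tube if it equals
$$
a_1(\xi)[u,v]+(Vu,v)+(K(\xi)u,v),
$$
where the integral kernel of $K(\xi)$ is a bounded holomorphic function of $\xi$ with values in
$L_\infty(\Omega\times\Omega)$.

\begin{proposition}\label{struct}
{\rm(a)} There is a regular family $b(\xi)$ on $\{\xi\in\CC^d:|\xi|<1\}$ such that
$$
a(\xi)[u,v]=b(\xi)[u,v]+|\xi|^\alpha(Mu,v),\qquad\xi\in\R^d,\quad|\xi|<1.
$$
The kernel of $K(\xi)$ and the norm of $b(\xi)$ on $H$ are bounded by $C(d)\mu_+$.

{\rm(b)} The family $a(\xi)$ extends to a regular family in a complex neighbourhood of each point of
$\R^d\setminus2\pi\Z^d$.

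{\rm(c)} We have $b(\xi)[u,\overline v]=b(-\xi)[v,\overline u]$, and the same holds for the extensions
in {\rm(b)}.
\end{proposition}

\begin{proof}
Let $\xi$ be real. Expanding the product in \eqref{form} and using \eqref{mu}, we get
$$
a_2(\xi)[u,v]=(Vu,v)-\int_\Omega\int_\Omega\mu(x,y)\Theta(\xi,x-y)u(y)\overline{v(x)}\,dy\,dx,
$$
where, by the Poisson summation formula,
$$
\Theta(\xi,h)=\sum_{n\in\Z^d}J_2(h+n)e^{-i\ip\xi{h+n}}=\sum_{n\in\Z^d}\wh J_2(\xi+2\pi n)e_n(h),
\qquad \wh J_2(\xi)=\int_1^\infty e^{-t\ip\xi\xi}d\nu(t).
$$
The function $\wh J_2$ is holomorphic for $|\re\xi|>|\im\xi|$, and there
$|\wh J_2(\xi)|\le e^{|\im\xi|^2-|\re\xi|^2}$. This proves (b). It also shows that the sum of the
terms $\wh J_2(\xi+2\pi n)e_n(h)$ with $n\ne0$ is holomorphic and bounded by $C(d)$ for $|\xi|<1$.
For real $\xi$ the remaining term is
$$
\wh J_2(\xi)=-|\xi|^\alpha+\nu([1,\infty))+\int_0^1(1-e^{-t\ip\xi\xi})\,d\nu(t).
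$$
The last two summands are entire, and are bounded by an absolute constant for $|\xi|<1$. This
proves (a). For real $\xi$, statement (c) follows from \eqref{form} and the symmetry of $\mu$. It
extends to complex $\xi$ by analyticity.
\end{proof}

\subsection{Boundedness of solutions for complex quasi-momenta}

\begin{lemma}\label{DG}
Let $|\im\xi|<1$, $u\in H$, and $a_1(\xi)[u,v]=(F,v)$ for all $v\in H$. Suppose that
$|F|\le\Lambda(|u|+\varkappa)$ a.e., with constants $\Lambda,\varkappa>0$. Then
$\|u\|_{L_\infty}\le C(\|u\|_{L_2}+\varkappa)$, where $C=C(d,\alpha,\mu_\pm,\Lambda)$.
\end{lemma}

\begin{proof}
For $\lambda\ge\varkappa$ put $U=|u|$, $W=(U-\lambda)_+$, $E_\lambda=\{U>\lambda\}$ and $v=Wu/U$
(with $v=0$ outside $E_\lambda$). As a Lipschitz function of $u$, the function $v$ lies in $H$. With
$\theta=-\ip{\im\xi}h$ we have
\begin{multline*}
\re\bigl(u-e^{i\ip\xi h}u'\bigr)\bigl(\overline v-e^{-i\ip\xi h}\overline{v'}\bigr)
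\ge UW+U'W'-e^\theta U'W-e^{-\theta}UW'\\
=(U-U')(W-W')-\sinh\theta\,(U'W-UW')-(\cosh\theta-1)(U'W+UW').
\end{multline*}
Let $\iota=\mathbf 1_{E_\lambda}(x)+\mathbf 1_{E_\lambda}(x+h)$. Considering the positions of $U,U'$
relative to $\lambda$, one checks that
\begin{gather*}
(U-U')(W-W')\ge(W-W')^2,\qquad|U'W-UW'|\le\lambda|W-W'|,\\
U'W+UW'\le2(W^2+W'^2+\lambda^2\iota).
\end{gather*}
Since $|\theta|\le|h|$, and $W=W'=0$ when $\iota=0$, the real part above is at least
$$
\tfrac12(W-W')^2-C|h|^2e^{2|h|}(W^2+W'^2+\lambda^2\iota).
$$
Integrate this against $J_1\mu$, and use \eqref{mom} and
$|(F,v)|\le\Lambda\int_\Omega(W+2\lambda)W$. By \eqref{ell} and \eqref{mom},
$\|W\|_H^2\le C(a_1(0)[W,W]+\|W\|_{L_2}^2)$. We obtain
$$
\|W\|_H^2\le C\bigl(\|W\|_{L_2}^2+\lambda^2|E_\lambda|\bigr),
$$
where the measure is taken in $\Omega$. By the Sobolev embedding, $H\subset L_q(\Omega)$ for some
$q\in(2,\infty)$. Thus $\|W\|_{L_2}^2\le C|E_\lambda|^{1-2/q}\|W\|_H^2$.

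Take $L\ge\varkappa$, $\lambda_j=L(2-2^{-j})$ and $y_j=L^{-2}\|(U-\lambda_j)_+\|_{L_2}^2$.
Chebyshev's inequality gives $|E_{\lambda_{j+1}}|\le4^{j+1}y_j$, whence
$y_{j+1}\le C\,16^jy_j^{2-2/q}$. As $2-2/q>1$, this forces $y_j\to0$ if $y_0$ is below a constant
depending only on $C$ and $q$. That is the case for $L=C'(\|u\|_{L_2}+\varkappa)$ with $C'$ large.
Then $U\le2L$ a.e.
\end{proof}

\section{Threshold characteristics near the bottom of the spectrum}

\subsection{An exact formula for the resolvent}
For $\omega=(\xi,\tau,z)\in\CC^{d+2}$ with $|\xi|<1$ put
$$
b_\omega[u,v]=b(\xi)[u,v]+\tau(Mu,v)+z(u,v),\qquad\omega^-=(-\xi,\tau,z).
$$
Then $b_\omega[u,\overline v]=b_{\omega^-}[v,\overline u]$. Let $\cU_\rho\subset\CC^{d+2}$ be the open
polydisc of radius $\rho$ centred at $0$. By \eqref{ell}, $b_0[u,u]\ge\frac12\mu_-\|u\|_H^2$ on
$H_\perp$. By Proposition~\ref{struct}(a) and Cauchy's estimates, there is a uniform constant
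$r\in(0,1/(4\sqrt d))$ such that
$$
\re b_\omega[u,u]\ge\tfrac14\mu_-\|u\|_H^2,\qquad u\in H_\perp,\quad\omega\in\cU_{2r}.
$$
For $\omega\in\cU_{2r}$ and $f\in L_2(\Omega)$, the Lax--Milgram lemma yields unique
$w(\omega)\in1+H_\perp$ and $Q(\omega)f\in H_\perp$ with
$$
b_\omega[w(\omega),v]=0,\qquad b_\omega[Q(\omega)f,v]=(f,v),\qquad v\in H_\perp.
$$
Define
$$
s(\omega)=b_\omega[w(\omega),1],\qquad\Pi(\omega)f=w(\omega)\int_\Omega f\,w(\omega^-)\,dx.
$$
Inversion of operators preserves holomorphy. So $w$, $s$, $Q$, $\Pi$ are holomorphic in $\cU_{2r}$,
and $\|w\|_H$, $|s|$, $\|Q\|_2$, $\|\Pi\|_2$ are bounded there by uniform constants.

\begin{proposition}\label{schur}
{\rm(a)} We have $s(\omega^-)=s(\omega)$. For real $\omega$, the number $s(\omega)$ is real and
$w(\omega^-)=\overline{w(\omega)}$.

{\rm(b)} If $\xi\in\R^d$, $z>0$ and $\omega=(\xi,|\xi|^\alpha,z)\in\cU_{2r}$, then
\begin{equation}\label{exact}
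s(\omega)\ge\mu_-|\xi|^\alpha+z,\qquad(\cA(\xi)+z)^{-1}=\frac{\Pi(\omega)}{s(\omega)}+Q(\omega).
\end{equation}

{\rm(c)} The function $w$ is bounded and holomorphic in $\cU_{2r}$ with values in $L_\infty(\Omega)$.
The functions $\Pi$ and $Q$ are bounded and holomorphic in $\cU_{2r}$ with values in $\B$.
\end{proposition}

\begin{proof}
Write $w=w(\omega)$ and $w^-=w(\omega^-)$. Then
$s(\omega)=b_\omega[w,\overline{w^-}]=b_{\omega^-}[w^-,\overline w]=s(\omega^-)$. For real $\omega$
the form $b_\omega$ is Hermitian. Hence $s=b_\omega[w,w]$ is real, and
$b_{\omega^-}[\overline w,\overline v]=\overline{b_\omega[w,v]}=0$ for $v\in H_\perp$. This proves (a).

For all $\omega\in\cU_{2r}$ and all $v\in H$,
\begin{equation}\label{eqs}
b_\omega[w,v]=s\,(1,v),\qquad b_\omega[Qf,v]=(f,v)-(1,v)\int_\Omega fw^-\,dx.
\end{equation}
Indeed, both identities hold on $H_\perp$. The first holds for $v=1$. Both sides of the second
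vanish for $v=\overline{w^-}$, because $b_\omega[Qf,\overline{w^-}]=b_{\omega^-}[w^-,\overline{Qf}]=0$.

In the setting of (b), $b_\omega$ is the form of $\cA(\xi)+z$. The lower bound for $s=b_\omega[w,w]$
follows from \eqref{ell} and $\wh w_0=1$. The resolvent formula follows from \eqref{eqs}.

In \eqref{eqs}, move all terms other than $a_1(\xi)$ to the right. The operators $K(\xi)$ and $M$
are bounded from $L_2$ to $L_\infty$, so Lemma~\ref{DG} gives $\|w\|_{L_\infty}\le C$ and
$\|Q\|_\infty\le C$. The transpose of $Q(\omega)$ is $Q(\omega^-)$, so $\|Q\|_1\le C$ as well.
The Taylor coefficients of $w$ and $Q$ are Cauchy integrals, and therefore satisfy Cauchy's
estimates in $L_\infty$ and in $\B$, respectively. This proves (c).
\end{proof}

\subsection{The cell problem. Threshold approximations}
Since $b_0[1,\cdot]=b_0[\cdot,1]=0$, we have $w(0)=1$, $s(0)=0$,
$\partial_\tau s(0)=(M1,1)=\mu^0$ and $\partial_zs(0)=1$. Put
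$$
\chi_j=-i\,\partial_{\xi_j}w(0),\qquad g_{jl}=\tfrac12\partial_{\xi_j}\partial_{\xi_l}s(0),\qquad g^0=c_0g.
$$
By Proposition~\ref{schur}, the functions $\chi_j\in H_\perp$ are real and bounded, and $g$ is a real
symmetric matrix. Differentiating the definitions of $w$ and $s$ gives
\begin{equation}\label{cell}
a(0)[\chi_j,v]=i\,\partial_jb(0)[1,v],\quad v\in H_\perp;\qquad
g_{jl}=\tfrac12\partial_j\partial_lb(0)[1,1]-a(0)[\chi_j,\chi_l].
\end{equation}
For $\alpha>1$ one may differentiate \eqref{form} under the integral sign, and the first relation
takes the usual form
$$
\int_\Omega\int_{\R^d}J(h)\mu(x,x+h)(h_j+\chi_j'-\chi_j)\overline{(v'-v)}\,dh\,dx=0.
$$

Let $q_1,q_2,\dots$ be the finite list of monomials $\tau$, $z$, $\xi_j\xi_l$ ($1\le j\le l\le d$).

\begin{proposition}\label{taylor}
In $\cU_{2r}$ we have
\begin{equation}\label{tay}
s=\mu^0\tau+z+\ip{g\xi}\xi+\sum_{k,l}q_kq_l\,s_{kl}(\omega),\qquad
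\Pi=P+\sum_{j=1}^di\xi_j[\chi_j,P]+\sum_kq_k\Pi_k(\omega),
\end{equation}
with holomorphic scalar functions $s_{kl}$ and holomorphic $\B$-valued functions $\Pi_k$. On
$\overline{\cU_r}$ the quantities $|s_{kl}|$ and $\|\Pi_k\|_2$ are bounded by uniform constants.
\end{proposition}

\begin{proof}
The Taylor series of $s$ is even in $\xi$. So each of its monomials other than those displayed is
divisible by some $q_kq_l$. Each monomial in the series of $\Pi$ other than $1,\xi_1,\dots,\xi_d$ is
divisible by some $q_k$. Group the terms accordingly and apply Cauchy's estimates to the
coefficients.
\end{proof}

From now on $\xi$ is real and $z>0$, unless stated otherwise, and functions of $\omega$ are
evaluated at $(\xi,|\xi|^\alpha,z)$. We write
$$
\sigma_0=\mu^0|\xi|^\alpha+z,\qquad\sigma=\sigma_0+\ip{g\xi}\xi,\qquad
\Delta_z=(\cA+z)^{-1}-(\cA^0+z)^{-1}.
$$

\section{Approximation of the resolvent $(\cA+z)^{-1}$}

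\subsection{The principal term in $L_2$}

\begin{theorem}\label{unif}
There is a uniform constant $C$ such that, for all $z>0$, $\|\Delta_z\|_2\le C$ if $\alpha\le1$, and
$\|\Delta_z\|_2\le C\max\{1,z^{2/\alpha-2}\}$ if $\alpha>1$.
\end{theorem}

\begin{proof}
We estimate the fibres for $\xi\in\wt\Omega$; all constants are uniform. If
$\max\{|\xi|,|\xi|^\alpha,z\}>r$, then $|\xi|^\alpha+z\ge r^2$, and both resolvents are bounded by
\eqref{ell}. Otherwise $|q_k|\le C\sigma_0$, and \eqref{exact}, \eqref{tay} give
$$
s\ge c\sigma_0,\qquad|s-\sigma_0|\le C(|\xi|^2+\sigma_0^2),\qquad\|\Pi-P\|_2\le C(|\xi|+\sigma_0).
$$
Also $\|(\cA^0(\xi)+z)^{-1}-P/\sigma_0\|_2\le1/\mu_-$. By \eqref{exact}, the norm of the fibre of
$\Delta_z$ is at most $C(1+|\xi|/\sigma_0)^2$. If $\alpha\le1$, then $|\xi|\le|\xi|^\alpha\le C\sigma_0$.
If $\alpha>1$, then $|\xi|/\sigma_0\le C\sigma_0^{1/\alpha-1}\le Cz^{1/\alpha-1}$.
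\end{proof}

\subsection{From fibre operators to $L_p(\R^d)$}
Let $\W$ be the Banach algebra of Fourier transforms of finite complex measures on $\R^d$, normed
by total variation. Then $\|m(\D)\|_p\le\|m\|_\W$ for all $p$. For $m$ smooth in
$\R^d\setminus\{0\}$ and $j\in\Z$, let $[m]_j$ be the supremum of
$|\xi|^{|\beta|}|\partial^\beta m(\xi)|$ over $2^{j-1}\le|\xi|\le2^{j+1}$ and $|\beta|\le d+1$.
Setting $m(0)=0$, we have
\begin{equation}\label{mult}
\|m\|_\W\le C(d)\sum_{j\in\Z}[m]_j,\qquad\|m(\D)\|_p\le C(d,p)\sup_{j\in\Z}\,[m]_j\quad(1<p<\infty).
\end{equation}
For the first bound, take a dyadic partition of unity, rescale each piece to the unit annulus and
integrate by parts $d+1$ times. The second is Mikhlin's multiplier theorem, see \cite{Gr}. We say
that $m$ has \emph{majorant} $\varphi(t)$ if $|\xi|^{|\beta|}|\partial^\beta m(\xi)|\le C\varphi(|\xi|)$
for $|\beta|\le d+1$. Majorants multiply under products, and $1/\sigma_0$ has majorant
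$(t^\alpha+z)^{-1}$, with $C$ independent of $z$.

Fix a radial function $\eta\in C_0^\infty(\{|\xi|<1\})$ with $0\le\eta\le1$ and $\eta=1$ for
$|\xi|\le1/2$. For $0<\delta\le1/2$ let $\zeta(\xi)=\eta(\xi/\delta)$. Let $\W_\delta$ be the unital
Banach algebra of restrictions of elements of $\W$ to the ball $|\xi|\le\delta$, with the quotient
norm. If $m$ is smooth outside $0$ and homogeneous of degree $\kappa>0$, then \eqref{mult} and the
dilation invariance of $\|\cdot\|_\W$ give
\begin{equation}\label{hom}
\|m\|_{\W_\delta}\le\|m\,\eta(\cdot/2\delta)\|_\W=C_m\delta^\kappa.
\end{equation}
Let $\W_\delta(\B)$ consist of the series $S(\xi)=\sum_n\varphi_n(\xi)S_n$ with
$\sum_n\|\varphi_n\|_{\W_\delta}\|S_n\|_\B<\infty$. Its norm is the infimum of these sums.

\begin{lemma}\label{transfer}
Let $1\le p\le\infty$ and $S^\sharp(\xi)=e^{i\ip\xi x}S(\xi)e^{-i\ip\xi x}$, where the exponentials act
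by multiplication on $\Omega$.

{\rm(a)} If $S^\sharp$ extends to a $2\pi\Z^d$-periodic $\B$-valued function of class $C^{d+1}$, then
$\|\Op(S)\|_p\le C(d)\|S^\sharp\|_{C^{d+1}}$.

{\rm(b)} If $S\in\W_\delta(\B)$, then $\|\Op(\zeta S)\|_p\le C(d,\delta)\|S\|_{\W_\delta(\B)}$.
\end{lemma}

\begin{proof}
Put $f_n=f(\cdot+n)|_\Omega$. By the definition of $\mathcal G$,
$$
(\Op(S)f)_n=\sum_{l\in\Z^d}S^\sharp_{n-l}f_l,\qquad
S_n^\sharp=(2\pi)^{-d}\int_{\wt\Omega}e^{i\ip\xi n}S^\sharp(\xi)\,d\xi.
$$
Hence $\|\Op(S)\|_p\le\sum_n\|S^\sharp_n\|_\B$, and (a) follows by integration by parts.

In (b) it suffices to take $S=\varphi S_0$, where $S_0\in\B$ and $\varphi$ is the Fourier transform of
a measure $\lambda$. Then $\Op(\zeta S)=\Op(\zeta\varphi I)\Op(\eta S_0)$. By (a), the second factor has
norm at most $C\|S_0\|_\B$. The Fourier coefficients of the first are $(\check\zeta*\lambda)(n)I$, where
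$\check\zeta$ is the inverse Fourier transform of $\zeta$. The sum of their norms is at most
$\|\lambda\|\sup_y\sum_n|\check\zeta(n-y)|$.
\end{proof}

\begin{lemma}\label{away}
Let $X(z)=\Op\bigl((1-\zeta)(\cA(\xi)+z)^{-1}\bigr)$. For every $n\ge0$ we have
$\|\partial_z^nX(z)\|_p\le C_{n,\delta}$ for $0<z\le1$ and $1\le p\le\infty$.
\end{lemma}

\begin{proof}
Let $\xi_*\in\R^d$ be at distance at least $\delta/2$ from $2\pi\Z^d$, and let $z_*\in[0,1]$. By
\eqref{ell}, the form $a(\xi_*)+z_*$ is coercive on all of $H$. So is its extension from
Proposition~\ref{struct}(b), in a complex neighbourhood of $(\xi_*,z_*)$. There the solution operator
is bounded and holomorphic in the norm $\|\cdot\|_2$. As in the proof of
Proposition~\ref{schur}(c), Lemma~\ref{DG} and transposition show that it is bounded and holomorphic
in $\B$. Since $\cA(\xi+2\pi l)=e_{-l}\cA(\xi)e_l$, the function $((\cA(\xi)+z)^{-1})^\sharp$ is
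periodic in $\xi$. Now apply compactness, Cauchy's estimates and Lemma~\ref{transfer}(a).
\end{proof}

\subsection{Approximation with correctors}

\begin{lemma}\label{alg}
There are $\delta\in(0,1/2]$, $z_0\in(0,1)$ and $C$ such that the following holds for $0<z\le z_0$.

{\rm(a)} If $\Phi=\sum_\beta\Phi_\beta\omega^\beta$ is holomorphic in $\cU_{2r}$, scalar or $\B$-valued,
then the norm of $\Phi(\xi,|\xi|^\alpha,z)$ in $\W_\delta$ or $\W_\delta(\B)$ is at most
$\sum_\beta\|\Phi_\beta\|r^{|\beta|}$.

{\rm(b)} The functions $q_k/\sigma_0$, $\sigma_0/s$ and $\sigma_0/\sigma$ have norm at most $C$ in
$\W_\delta$. Moreover, $|\sigma/\sigma_0-1|\le1/2$ for $|\xi|\le\delta$.
\end{lemma}

\begin{proof}
By \eqref{hom}, for small $\delta$ and $z_0$ the functions $\xi_j$, $|\xi|^\alpha$, $z$ have norm at most
$r$ in $\W_\delta$. This gives (a).

For $t>0$ the function $e^{-t|\xi|^\alpha}$ is the Fourier transform of a probability measure, the
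symmetric stable law. Hence so is $z/\sigma_0=\int_0^\infty e^{-t}e^{-t\mu^0|\xi|^\alpha/z}dt$. Thus
$\|z/\sigma_0\|_\W=1$ and $\||\xi|^\alpha/\sigma_0\|_\W\le2/\mu_-$. Applying \eqref{hom} to
$\xi_j\xi_l|\xi|^{-\alpha}$, we get $\|\xi_j\xi_l/\sigma_0\|_{\W_\delta}\le C\delta^{2-\alpha}$. By
\eqref{tay} and (a),
$$
\|\sigma/\sigma_0-1\|_{\W_\delta}+\|s/\sigma_0-1\|_{\W_\delta}\le C(\delta^{2-\alpha}+\delta^\alpha+z_0),
$$
with $C$ independent of $\delta$ and $z_0$. Choose them so that the right side is at most $1/2$, and
invert by the Neumann series.
\end{proof}

We fix these $\delta$, $z_0$ and the corresponding cutoff $\zeta$.

\begin{theorem}\label{smooth}
Let $B_z=(\zeta/\sigma)(\D)$. For $0<z\le z_0$ and $1\le p\le\infty$,
$$
\Bigl\|(\cA+z)^{-1}-B_z-\sum_{j=1}^d[\chi_j,\partial_jB_z]\Bigr\|_p\le C.
$$
\end{theorem}

\begin{proof}
Put $\Pi^{(1)}=P+\sum_ji\xi_j[\chi_j,P]$. By \eqref{OpP} and \eqref{exact}, the operator in question
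is $X(z)+\Op(\zeta S)$, where $S=Q+\Pi/s-\Pi^{(1)}/\sigma$. By \eqref{tay},
$$
S=Q+\sum_k\frac{q_k}s\,\Pi_k-\sum_{k,l}\frac{q_k}s\,\frac{q_l}\sigma\,s_{kl}\,\Pi^{(1)}.
$$
By Lemma~\ref{alg}, $\|S\|_{\W_\delta(\B)}\le C$. Apply Lemmas~\ref{transfer}(b) and \ref{away}.
\end{proof}

We now remove the cutoff. Put $k_m=(-\ip{g\xi}\xi)^m\sigma_0^{-m-1}$. For $l=0,1$, let $N_l$ be the
least integer $m\ge0$ with $l+m(2-\alpha)\ge\alpha$. The function $\ell$ was defined after \eqref{I2}.

\begin{theorem}\label{nocut}
For $0<z\le z_0$ and $1\le p\le\infty$,
$$
\Bigl\|(\cA+z)^{-1}-\sum_{0\le m<N_0}k_m(\D)-\sum_{0\le m<N_1}\sum_{j=1}^d[\chi_j,\partial_jk_m(\D)]\Bigr\|_p
\le C_p\,\ell(z).
$$
\end{theorem}

\begin{proof}
In view of Theorem~\ref{smooth} and the boundedness of $\chi$, it suffices to estimate, for $l=0,1$,
the multipliers
$$
\xi_j^l\Bigl(\frac\zeta\sigma-\sum_{m<N_l}k_m\Bigr)
=\zeta\,\xi_j^lk_{N_l}\,\frac{\sigma_0}\sigma-\sum_{m<N_l}(1-\zeta)\xi_j^lk_m.
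$$
The function $\xi_j^lk_m$ has majorant
\begin{equation}\label{maj}
t^{l+2m}(t^\alpha+z)^{-m-1}\le t^{\kappa}\min\{1,t^\alpha/z\},\qquad\kappa=l+m(2-\alpha)-\alpha.
\end{equation}
If $m<N_l$, then $\kappa<0$, and $\|(1-\zeta)\xi_j^lk_m\|_\W\le C$ by \eqref{mult}.

The factor $\sigma_0/\sigma$ is bounded in $\W_\delta$, so it remains to consider
$\zeta\xi_j^lk_{N_l}$, for which $\kappa\ge0$. If $\kappa>0$, its norm in $\W$ is bounded by
\eqref{mult}. If $\kappa=0$, then $(N_l+1)(2-\alpha)=2-l$, so $2/(2-\alpha)\in\N$. In this case
\eqref{mult} gives the bound $C(1+|\ln z|)$ for all $p$, and the bound $C_p$ for $1<p<\infty$.
\end{proof}

\section{Homogenization of L\'evy-type operators}

\subsection{Main results}

\begin{theorem}\label{thA}
Under condition \eqref{mu}, estimate \eqref{I1} holds for all $0<\alpha<2$ and $0<\eps\le1$, with a
constant depending only on $d,\mu_-,\mu_+$.
\end{theorem}

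\begin{proof}
By \eqref{scale}, $E_p(\eps)=z\|\Delta_z\|_p$ with $z=\eps^\alpha/c_0$. Apply Theorem~\ref{unif} and the
bound $c_0\ge c(d)$.
\end{proof}

\begin{theorem}\label{thB}
Assume \eqref{mu}, and let $0<\alpha<2$, $1\le p\le\infty$. All operators in \eqref{I2} are bounded in
$L_p(\R^d)$, and \eqref{I2} holds for $0<\eps\le1$ with $C=C(d,\alpha,\mu_-,\mu_+,p)$.
\end{theorem}

\begin{proof}
The operator $\K_0=R^0$ is a contraction. The other operators $\partial_j^l\K_m$ in \eqref{I2} have
$0<l+2m<\alpha(m+1)$. So their symbols lie in $\W$, by \eqref{mult} and \eqref{maj}. For
$z=\eps^\alpha/c_0$,
$$
z\,T_\eps^*k_m(\D)T_\eps=\eps^{m(2-\alpha)}\K_m,\qquad T_\eps^*\partial_jT_\eps=\eps\partial_j,\qquad
T_\eps^*\chi_jT_\eps=\chi_j^\eps.
$$
If $z\le z_0$, then \eqref{I2} follows from \eqref{scale} and Theorem~\ref{nocut}. The remaining
values of $\eps$ are bounded away from zero, and for them it suffices to bound each term separately.
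\end{proof}

\begin{theorem}\label{thC}
Assume \eqref{mu}, and let $0<\alpha<2$, $1\le p\le\infty$. If $\mu$ is not a.e.\ constant, then the
two-sided estimate \eqref{I3} holds for all sufficiently small $\eps$. The constants and the range of
$\eps$ may depend on $d,\alpha,p$ and $\mu$.
\end{theorem}

\begin{proof}
Put $m_0=\zeta(\sigma^{-1}-\sigma_0^{-1})=-\zeta\ip{g\xi}\xi/(\sigma_0\sigma)$ and
$m_j=i\xi_j\zeta/\sigma$, $1\le j\le d$. By \eqref{mult}, $\|(1-\zeta)/\sigma_0\|_\W\le C$. So
Theorem~\ref{smooth} gives
\begin{equation}\label{lead}
\|\Delta_z-Z_z\|_p\le C,\qquad Z_z=m_0(\D)+\sum_{j=1}^d[\chi_j,m_j(\D)].
\end{equation}

\emph{Step 1: upper bounds.} Theorem~\ref{thB} gives the upper bounds in the first three lines of
\eqref{I3}. It also gives the last line for $\alpha<1$, and for $\alpha=1$, $1<p<\infty$. Two cases
remain. If $\alpha>1$, $g=0$ and $\chi=0$, then $Z_z=0$. If $\alpha=1$, $\chi=0$ and $g=cI$, then
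$m_0=-c\,\zeta\,(|\xi|/\sigma_0)(|\xi|/\sigma)$ is bounded in $\W$ by Lemma~\ref{alg}. In both cases
\eqref{lead} gives $E_p(\eps)\le C\eps^\alpha$.

\emph{Step 2: the lower bound $c\,\eps^\alpha$.} Since $\Delta_z$ is self-adjoint,
$\|\Delta_z\|_p=\|\Delta_z\|_{p'}$ for conjugate exponents. By interpolation,
$\|\Delta_z\|_p\ge\|\Delta_z\|_2$. So the power lower bounds need only be proved for $p=2$.

Suppose that $\|\Delta_{z_n}\|_2\to0$ for some sequence $z_n\to0$. For $\xi\in\wt\Omega\setminus\{0\}$
the operators $\cA(\xi)$ and $\cA^0(\xi)$ are invertible. Passing to the limit in the fibres, we find
$\cA(\xi)^{-1}=\cA^0(\xi)^{-1}$ for a.e.\ $\xi$. Thus $\cA=\cA^0$. Evaluating the two forms on test
functions $u,v$ with disjoint supports gives
$$
\iint(\mu(x,y)-\mu^0)J(x-y)u(x)\overline{v(y)}\,dx\,dy=0.
$$
Hence $\mu=\mu^0$ a.e., contrary to the assumption. So $\liminf_{z\to0}\|\Delta_z\|_2>0$.

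\emph{Step 3: separation of the terms in $Z_z$.} The balls $|\xi-2\pi n|<1$, $n\in\Z^d$, are disjoint,
$\eta=1$ on the support of $\zeta$, and $(\chi_j,1)=0$. Therefore
$\eta(\D)e_{-n}Z_z\eta(\D)=m^{(n)}(\D)$, where
$$
m^{(0)}=m_0,\qquad m^{(n)}=i\ip{\wh\chi_n}\xi\,\zeta/\sigma\quad(n\ne0).
$$
By \eqref{lead},
\begin{equation}\label{sep}
\|m^{(n)}(\D)\|_p\le C(\|\Delta_z\|_p+1),\qquad n\in\Z^d.
\end{equation}

\emph{Step 4: the case $\alpha>1$.} Take $\xi=z^{1/\alpha}\theta$ with a fixed unit vector $\theta$. For
small $z$ we have $\zeta(\xi)=1$ and $\sigma\asymp\sigma_0\asymp z$. If $g\ne0$, choose $\theta$ with
$\ip{g\theta}\theta\ne0$. Then $\sup|m^{(0)}|\ge cz^{2/\alpha-2}$. If $\chi\ne0$, choose $n\ne0$ and
$\theta$ with $\ip{\wh\chi_n}\theta\ne0$. Then $\sup|m^{(n)}|\ge cz^{1/\alpha-1}$. Both bounds tend to
infinity as $z\to0$. So \eqref{sep} with $p=2$ gives $E_2(\eps)\ge c\eps^{2-\alpha}$ and
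$E_2(\eps)\ge c\eps$, respectively.

\emph{Step 5: the logarithm.} Let $\alpha=1$. If $g\notin\R I$, take $n=0$ and
$m_*=-\ip{g\xi}\xi/(\mu^0|\xi|)^2$. If $\chi\ne0$, take $n$ with $\wh\chi_n\ne0$ and
$m_*=i\ip{\wh\chi_n}\xi/(\mu^0|\xi|)$. In either case $m_*$ is non-constant and homogeneous of degree
zero, and
$$
|m^{(n)}(\xi)-m_*(\xi)|\le C(|\xi|+z/|\xi|),\qquad z\le|\xi|\le\delta/2.
$$
Choose $\psi\in C_0^\infty(\{1<|\xi|<2\})$ with $\int\psi=0$ and $\int m_*\psi=1$. Put
$$
\phi(x)=\int_{\R^d}e^{i\ip x\xi}\psi(\xi)\,d\xi,\qquad f(x)=\sum_{j\in\mathcal J}\phi(2^{-j}x),\qquad
\mathcal J=\{j\in\Z:z\le2^{-j}\le\delta/4\}.
$$
Since $|\phi(x)|\le C\min\{|x|,|x|^{-1}\}$, we have $\|f\|_{L_\infty}\le C$ independently of $z$. The
function $m^{(n)}(\D)f$ is continuous, and
$$
(m^{(n)}(\D)f)(0)=\sum_{j\in\mathcal J}\int m^{(n)}(2^{-j}\xi)\psi(\xi)\,d\xi=\#\mathcal J+O(1).
$$
By \eqref{sep}, $\|\Delta_z\|_1=\|\Delta_z\|_\infty\ge c|\ln z|$ for small $z$.
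\end{proof}

\subsection{Examples}

\begin{proposition}
For each $d\ge1$ and $\alpha\in(1,2)$, each of the cases
$$
g^0\ne0;\qquad g^0=0,\ \chi\ne0;\qquad g^0=0,\ \chi=0
$$
occurs for a non-constant trigonometric polynomial $\mu$ satisfying \eqref{mu}. For $\alpha=1$ the same
is true of the cases $\chi\ne0$ and $g^0=0$, $\chi=0$.
\end{proposition}

\begin{proof}
Let $\mu=\sum\wh\mu_{k,l}e_k(x)e_l(y)$ be a finite sum. By the symmetry of $\mu$,
$$
a(\xi)[1,v]=\Bigl(\mathrm{p.v.}\!\int J(h)\mu(\cdot,\cdot+h)(1-e^{i\ip\xi h})\,dh,\ v\Bigr)
=\sum_{k,l}\wh\mu_{k,l}\bigl(|\xi+2\pi l|^\alpha-|2\pi l|^\alpha\bigr)(e_{k+l},v).
$$
The terms with $l\ne0$ add up to $b(\xi)[1,v]$. Take a finite set $\Sigma\subset\Z^d$ with
$\Sigma\cap(-\Sigma)=\varnothing$, small real numbers $t$ and $t_n$, and
$$
\mu(x,y)=1+t(\cos2\pi x_1+\cos2\pi y_1)+\sum_{n\in\Sigma}t_n\cos2\pi\ip n{x-y}.
$$
Then $\partial_1b(0)[1,e^{2\pi ix_1}]=\frac12t\alpha(2\pi)^{\alpha-1}$. By \eqref{cell}, $\chi\ne0$
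whenever $t\ne0$. For $t=0$, \eqref{cell} gives $\chi=0$ and
$$
g=\frac12\sum_{n\in\Sigma}t_n\mathsf H_n,\qquad
\mathsf H_n=\alpha|2\pi n|^{\alpha-2}\Bigl(I-(2-\alpha)\frac{nn^t}{|n|^2}\Bigr).
$$
If $\#\Sigma>d(d+1)/2$, some small non-zero vector $(t_n)$ gives $g=0$. This settles the case
$g^0=0$, $\chi=0$, and the statement for $\alpha=1$.

Let $\alpha>1$. We claim that the $\mathsf H_n$, $n\ne0$, span the symmetric matrices. A symmetric
matrix $S$ orthogonal to all of them satisfies $\operatorname{tr}S=(2-\alpha)\ip{S\theta}\theta$ for a
dense set of unit vectors $\theta$. So $S=cI$ and $cd=(2-\alpha)c$, which forces $c=0$.

Choose $\Sigma$ so that the $\mathsf H_n$, $n\in\Sigma$, span. Then $g\ne0$ for $t=0$ and suitable
$(t_n)$. The form $b$ is linear in $\mu$, so by \eqref{cell} the matrix $g$ depends smoothly on
$(t,(t_n))$. It vanishes at the origin, and its derivative in $(t_n)$ there is surjective. By the
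implicit function theorem, for each small $t\ne0$ there are small $t_n$ with $g=0$.
\end{proof}

\subsection{Approximation of arbitrary order}

\begin{theorem}\label{thD}
Assume \eqref{mu}, and let $0<\alpha<2$, $N\in\N$. There exist
\begin{itemize}
\item finitely many numbers $\theta_k\ge0$, bounded periodic functions $\phi_k,\psi_k$, and operators
$\mathbb M_k$ of the form $\D^\beta(\A^0)^j(\A^0+I)^{-n}$ with integers $j,n\ge0$;
\item $\Z^d$-periodic operators $\mathbb Y_1,\dots,\mathbb Y_N$, bounded in every $L_p(\R^d)$,
\end{itemize}
all independent of $\eps$ and $p$, such that for $1\le p\le\infty$ and $0<\eps^\alpha\le c_0z_0$
$$
\Bigl\|R_\eps-\sum_k\eps^{\theta_k}\phi_k(\cdot/\eps)\,\mathbb M_k\,\zeta(\eps\D)\,\psi_k(\cdot/\eps)
-\sum_{n=1}^N\eps^{n\alpha}\,T_\eps^*\mathbb Y_nT_\eps\Bigr\|_p\le C_N\,\eps^{(N+1)\alpha}.
$$
The functions $\phi_k,\psi_k$ are constant multiples of Taylor coefficients of $w$ at $0$.
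\end{theorem}

\begin{proof}
Call $\xi^\beta|\xi|^{\alpha j}z^l\sigma_0^{-n}$, with integers $j,l,n\ge0$, a \emph{fraction} of
degree $\kappa=|\beta|+\alpha(j+l-n)$. A fraction of positive degree is bounded in $\W_\delta$ for
$0<z\le z_0$. Indeed, if $|\beta|+j=0$, it equals $(z/\sigma_0)^nz^{l-n}$ with $l>n$. Otherwise it has
majorant $t^{\min\{\kappa,|\beta|+\alpha j\}}$ for $t\le1$, and \eqref{mult} applies to its product
with $\eta$.

Let $\mathcal S_\kappa$ consist of finite sums of products $\mathfrak m\,(\sigma_0/s)^n\Phi$, where
$\mathfrak m$ is a fraction of degree greater than $\kappa$, $n\ge0$, and $\Phi:\cU_{2r}\to\B$ is
holomorphic. By Lemma~\ref{alg}, each element of $\mathcal S_0$ is bounded in $\W_\delta(\B)$ for
$0<z\le z_0$. Since
$$
\partial_z(\sigma_0/s)=\sigma_0^{-1}\bigl(\sigma_0/s-(\sigma_0/s)^2\partial_zs\bigr),
$$
we have $\partial_z\mathcal S_\kappa\subset\mathcal S_{\kappa-\alpha}$.

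By \eqref{tay}, $\varrho=1-s/\sigma_0$ is a finite sum of fractions of degree at least
$\min\{\alpha,2-\alpha\}$, multiplied by holomorphic functions. In the identity
$$
\frac\Pi s=\sum_{m=0}^{L-1}\frac{\varrho^m}{\sigma_0}\,\Pi+\frac{\varrho^L}{\sigma_0}\,\frac{\sigma_0}s\,\Pi
$$
the last term lies in $\mathcal S_{N\alpha}$ if $L$ is large. In the other terms, replace the
holomorphic factors by Taylor polynomials of so high an order that the errors lie in
$\mathcal S_{N\alpha}$. Each Taylor coefficient of $\Pi$ is a finite sum of operators $\pm\phi P\psi$,
where $\phi,\psi$ are Taylor coefficients of $w$. Thus
$$
\Pi/s=\sum_k\mathfrak m_k\,\phi_kP\psi_k+S,\qquad S\in\mathcal S_{N\alpha},
$$
with finitely many fractions $\mathfrak m_k$ of degrees $\kappa_k\ge-\alpha$. By \eqref{OpP} and
\eqref{exact},
$$
Y(z):=(\cA+z)^{-1}-\sum_k\phi_k\,(\zeta\mathfrak m_k)(\D)\,\psi_k=X(z)+\Op\bigl(\zeta(Q+S)\bigr).
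$$
For $z>0$ the function $Y$ is smooth in the norm $\|\cdot\|_2$, and its derivatives are computed
fibrewise. Lemmas~\ref{transfer}--\ref{alg} give $\|\partial_z^nY(z)\|_p\le C_N$ for $n\le N$,
$0<z\le z_0$ and all $p$. So the derivatives of order less than $N$ are Lipschitz in each norm
$\|\cdot\|_p$, and have limits at $z=0$. By Taylor's formula, $Y(z)=\sum_{n<N}z^nY_n+O(z^N)$ in these
norms. It remains to apply \eqref{scale}. This gives the claim with $\theta_k=\kappa_k+\alpha$ and
$\mathbb Y_n=c_0^{-n}Y_{n-1}$, constant factors being absorbed into $\phi_k$.
\end{proof}

\subsection{Concluding remarks}

1. For $\alpha>1$, Theorem~\ref{thB} shows that $\eps^{\alpha-2}(R_\eps-R^0)\to\K_1$ in every norm
$\|\cdot\|_p$. In particular, our operators $\K_m$ coincide with those of \cite{PSSZ2}.

2. If $\alpha>1$ and $\chi\ne0$, the oscillating terms in \eqref{I2} are necessary. Indeed,
$\eta(\D)e_{-n}m(\D)\eta(\D)=0$ for $n\ne0$ and any bounded $m$. So Steps 3 and 4 in the proof of
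Theorem~\ref{thC} give $\inf_m\|R_\eps-m(\D)\|_2\ge c\eps$ for small $\eps$. Hence the error $O(\eps)$
in \cite{PSSZ2} is the best possible for translation-invariant approximations.

3. The correctors in \eqref{I2} are determined by the cell problem \eqref{cell}. The operators
$\mathbb Y_n$ in Theorem~\ref{thD} are less explicit: they involve $\cA(\xi)^{-1}$ at all non-zero
quasi-momenta, and so are not threshold characteristics.

\end{document}
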